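\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{leftmargin=*,label=(\roman*),align=left}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rtil}{\widetilde{\R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathrm{d}\eps}
\newcommand{\D}{\mathcal{D}}
\newcommand{\GD}{\mathcal{GD}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\fcmp}{\Subset_{\mathrm{f}}}
\newcommand{\sint}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dist}{dist}

\begin{document}

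\title[Compactly supported generalized smooth functions]{A short proof of the
structure theorem for compactly supported generalized smooth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giordano and Kunzinger proved that compactly supported generalized smooth
functions form a complete strict inductive limit of Fr\'echet modules over the
ring of Colombeau generalized numbers. We give a short proof of this theorem.
A maximum principle shows that a single metric serves for all the steps of the
limit. The inductive limit topology can then be written down in terms of the
distances to the steps, and its properties are read off from this formula.
\end{abstract}

\maketitle

\section{Introduction}

Colombeau generalized functions are determined by their values at generalized
points \cite{OK}. The generalized smooth functions (GSF) of \cite{GKV} build on
this fact: they are maps on subsets of $\Rtil^n$, where $\Rtil$ is the ring of
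Colombeau generalized numbers. The natural topology of $\Rtil^n$, the sharp
topology, has very few compact sets. Giordano and Kunzinger \cite{GK} therefore
introduced \emph{functionally compact} sets, and used them to define spaces
$\GD_K(U)$ and $\GD(U)$ modeled on the test function spaces $\D_K(\Omega)$ and
$\D(\Omega)$.

Their main theorem says that these spaces have the same structure as their
models. If $U$ is sharply open, each $\GD_K(U)$ is a Fr\'echet $\Rtil$-module
\cite[Thm.~41, Prop.~47, Thm.~48]{GK}. If $U$ is strongly internal, $\GD(U)$ is
the strict inductive limit of an explicit sequence of such modules
\cite[Thm.~52]{GK}. It is separated and complete, it contains each $\GD_K(U)$
as a closed topological subspace, and its bounded sets and null sequences are
those of the spaces $\GD_K(U)$ \cite[Cor.~54, 55, 57--60]{GK}. We prove all
these statements, under the same hypotheses, as Thm.~\ref{thm:frechet},
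Thm.~\ref{thm:limit} and their corollaries.

The proof in \cite{GK} controls derivatives by a dichotomy along subsequences,
obtains the exhaustion of $U$ by a double diagonal argument, and constructs a
metric from gauges. The properties of $\GD(U)$ are then imported from Garetto's
theory of strict inductive limits \cite[Prop.~1.21--Thm.~1.32]{Gar}. Here the
first two arguments are replaced by evaluation at suitably chosen points, and
the theory of strict inductive limits is not needed. The reason is that the
steps $E_j$ carry one common metric $d$ whose balls are subgroups. This implies
that the sets
\[
\{f\mid d(f,E_j)\le 2^{-\mu_j}\text{ for all }j\}\qquad(\mu_j\in\N)
\]
form a base of neighborhoods of $0$ in the limit. Each remaining assertion,
including completeness, then takes a few lines. From the literature we use only
the basic facts recalled in Section~\ref{sub:basic}.

Several ingredients have well-known sources. Choosing extremal points for each
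$\eps$ and interleaving nets are standard devices, see \cite{OK,OV} and
\cite[Prop.~2]{GK}. The series argument for the completeness of $\GD_K(U)$ is,
as in \cite{GK}, that of Scarpal\'ezos \cite{Sca} and Garetto
\cite[Prop.~3.4]{Gar}; compare also \cite[Prop.~7.9]{Ver}. The neighborhoods
above are modeled on those given by Schwartz for $\D(\R^n)$
\cite[Ch.~III]{Sch}, and the algebra behind them is the distributivity of the
lattice generated by two chains of submodules \cite{Bir}. The classical theory
of strict inductive limits is due to Dieudonn\'e, Schwartz and K\"othe
\cite{DS,Koe}, and versions for topological groups are in \cite{Glo,Gab}. As in
those completeness proofs, the point is that a Cauchy net approaches a single
step.

Section~\ref{sec:max} contains the maximum principle. Section~\ref{sec:GDK}
treats $\GD_K(U)$ and Section~\ref{sec:GD} treats $\GD(U)$.

\subsection{Basic notions}\label{sub:basic}

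We have $0\in\N$, and nets are indexed by $\eps\in(0,1]$. A net $(x_\eps)$ in
$\R^n$ is \emph{moderate} if $|x_\eps|=O(\eps^{-q})$ for some $q\in\N$, and
\emph{negligible} if $|x_\eps|=O(\eps^{q})$ for all $q\in\N$. The classes
$[x_\eps]$ of moderate nets modulo negligible ones form $\Rtil^n$. We write
$\de^b:=[\eps^b]$. In $\Rtil$, the relation $a\le a'$ means that for every $q$
we have $a_\eps\le a'_\eps+\eps^q$ for small $\eps$, and $a<a'$ means that
$a'-a\ge\de^q$ for some $q$. Absolute values and finite maxima are taken on
representatives. The \emph{sharp topology} of $\Rtil^n$ is given by the balls
$\{y\mid|y-x|<\rho\}$, $\rho>0$. The valuation
$v(a):=\sup\{b\in\R\mid|a|\le\de^b\}$ is infinite only for $a=0$, decreases as
$|a|$ increases, and satisfies $v(a+a')\ge\min(v(a),v(a'))$ and
$v(aa')\ge v(a)+v(a')$. In particular $\Oo:=\{a\mid v(a)\ge0\}$ is a subring of
$\Rtil$.

Let $A_\eps\subseteq\R^n$. The \emph{internal set} $[A_\eps]$ consists of the
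points that have some representative with $x_\eps\in A_\eps$ for small $\eps$.
The \emph{strongly internal set} $\sint{A_\eps}$ consists of the points all of
whose representatives have this property. By \cite[Thm.~8]{GKV}, a moderate net
satisfies
\begin{equation}\label{eq:sint}
[x_\eps]\in\sint{A_\eps}\iff
\exists q\in\N:\ \dist(x_\eps,A_\eps^c)\ge\eps^q\text{ for small }\eps,
\end{equation}
so $\sint{A_\eps}$ is sharply open. The net $(A_\eps)$ is \emph{sharply
bounded} if, for some $q$, $A_\eps\subseteq\{|x|\le\eps^{-q}\}$ for small
$\eps$.

A net of functions $u_\eps\in\mathcal{C}^\infty(\R^n)$ \emph{defines} the GSF
$f:U\to\Rtil$ if, for every representative $(x_\eps)$ of every $x\in U$, all
the nets $(\partial^\alpha u_\eps(x_\eps))$ are moderate and
$f(x)=[u_\eps(x_\eps)]$. If $U$ is sharply open, then
$\partial^\alpha f(x):=[\partial^\alpha u_\eps(x_\eps)]$ depends only on $f$,
$\alpha$ and $x$ \cite[Thm.~31]{GKV}.

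Finally we recall the terminology of \cite{Gar}. A non-empty subset of an
$\Rtil$-module is \emph{absolutely convex} precisely when it is an
$\Oo$-submodule. A topological $\Rtil$-module is \emph{locally convex} if such
sets form a base of neighborhoods of $0$, and \emph{Fr\'echet} if, in addition,
its topology comes from a complete translation invariant metric. A set $A$ is
\emph{bounded} if every neighborhood of $0$ contains $\de^bA$ for all large
$b$. Let an $\Rtil$-module $E$ be the union of locally convex modules
$E_\gamma$. The \emph{inductive limit} topology is the finest locally convex
topology on $E$ that makes all the inclusions continuous. The $\Oo$-submodules
that meet each $E_\gamma$ in a neighborhood of $0$ form a base of neighborhoods
of $0$ for it \cite[Thm.~1.18]{Gar}. The limit of an increasing sequence is
\emph{strict} if each term is a topological subspace of the next.

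\section{A maximum principle for compactly supported GSF}\label{sec:max}

From now on $U\subseteq\Rtil^n$ is sharply open. The following notions are
those of \cite[Def.~3, 13, 19]{GK}; only the name ``$K$-net'' is added.

\begin{defn}\label{def:GD}
A set $K\subseteq U$ is \emph{functionally compact}, written $K\fcmp U$, if
$K=[K_\eps]$ for a sharply bounded net of compact sets. For
$\emptyset\ne K\fcmp U$ we set
\[
\ext(K):=\{x\in\Rtil^n\mid\forall a\in K:\ |x-a|>0\}.
\]
A \emph{$K$-net} for $f:U\to\Rtil$ is a net $(u_\eps)$ that defines $f$ and for
which $(\partial^\alpha u_\eps(x_\eps))$ is negligible for all $\alpha$ and all
$[x_\eps]\in\ext(K)$. The functions that have a $K$-net form the
$\Rtil$-algebra $\GD_K(U)$, and $\GD(U)$ is the union of these algebras.
\end{defn}

In the sequel $H$ and $K$ denote non-empty functionally compact subsets of $U$,
and we take all the $K_\eps$ to be non-empty. If $H\subseteq K$, then
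$\ext(K)\subseteq\ext(H)$ and hence $\GD_H(U)\subseteq\GD_K(U)$. A moderate net
$(x_\eps)$ represents a point of $K$ if $\dist(x_\eps,K_\eps)$ is negligible,
as one sees by taking nearest points. It represents a point of $\ext(K)$ if
$\dist(x_\eps,K_\eps)\ge\eps^q$ for some $q$ and small $\eps$.

For $f\in\GD_K(U)$ with $K$-net $(u_\eps)$ and for $m\in\N$, put
\[
\norm{f}_{m,K}:=\Bigl[\max_{|\alpha|\le m}\,\max_{x\in K_\eps}
|\partial^\alpha u_\eps(x)|\Bigr].
\]
If $x_{\alpha\eps}$ maximizes $|\partial^\alpha u_\eps|$ on $K_\eps$, then
$x_\alpha:=[x_{\alpha\eps}]\in K$ and
$\norm{f}_{m,K}=\max_{|\alpha|\le m}|\partial^\alpha f(x_\alpha)|$. So
$\norm{f}_{m,K}$ belongs to $\Rtil$, and it is the least upper bound of the
values $|\partial^\alpha f(x)|$, $x\in K$, $|\alpha|\le m$. It is therefore
independent of the nets chosen, and it is the generalized norm of
\cite[Def.~30]{GK}.

\begin{lem}[Maximum principle]\label{lem:max}
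Let $(u_\eps)$ be a $K$-net for $f$, let $|\alpha|\le m$, and let $(x_\eps)$ be
any moderate net in $\R^n$. Then $(\partial^\alpha u_\eps(x_\eps))$ is moderate
and $\bigl|[\partial^\alpha u_\eps(x_\eps)]\bigr|\le\norm{f}_{m,K}$.
\end{lem}

\begin{proof}
Write $w_\eps:=\partial^\alpha u_\eps$ and fix $b\in\N$. Let $y_\eps:=x_\eps$
if $|w_\eps(x_\eps)|>\eps^b$, and let $y_\eps$ be any point of $K_\eps$
otherwise. Then
\[
|w_\eps(x_\eps)|\le|w_\eps(y_\eps)|+\eps^b .
\]
Since $b$ is arbitrary, both claims follow once we know that $[y_\eps]\in K$.

As $(K_\eps)$ is sharply bounded, there is a moderate net $(p_\eps)$ with
$\dist(p_\eps,K_\eps)\ge1$. Given $q\in\N$, let $z_\eps:=x_\eps$ if
$\dist(x_\eps,K_\eps)\ge\eps^q$, and $z_\eps:=p_\eps$ otherwise. Then
$[z_\eps]\in\ext(K)$, so $|w_\eps(z_\eps)|\le\eps^b$ for small $\eps$. For
these $\eps$, the inequality $|w_\eps(x_\eps)|>\eps^b$ forces
$\dist(x_\eps,K_\eps)<\eps^q$. Thus $\dist(y_\eps,K_\eps)<\eps^q$ for small
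$\eps$. This holds for every $q$, so $[y_\eps]\in K$.
\end{proof}

By the lemma, $\norm{f}_{m,K}$ is also the least upper bound of the values
$|\partial^\alpha f(x)|$ with $x\in U$ and $|\alpha|\le m$. Hence \emph{it does
not depend on $K$, and it vanishes only for $f=0$}. We denote it by
$\norm{f}_m$. It increases with $m$, and for $f,g\in\GD_K(U)$ and
$\lambda\in\Rtil$ the definition and the Leibniz rule give
\begin{equation}\label{eq:norm}
\begin{gathered}
\norm{f+g}_m\le\norm{f}_m+\norm{g}_m,\qquad
\norm{\lambda f}_m=|\lambda|\,\norm{f}_m,\\
\norm{fg}_m\le2^m\norm{f}_m\norm{g}_m .
\end{gathered}
\end{equation}

\begin{rem}
The moderateness of $(x_\eps)$ cannot be dropped. If $\varphi\in\D(\R)$ and
$\varphi(0)=1$, then $u_\eps(x):=\varphi(x-e^{1/\eps})$ is a $K$-net for $f=0$,
although $\sup_{\R}|u_\eps|\ge1$. So the formula of \cite[Lem.~22]{GK}, which
involves suprema over $\R^n$, does not hold for every $K$-net. We work on balls
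of moderate radius instead.
\end{rem}

\section{Metric structure and completeness of
\texorpdfstring{$\GD_K$}{GDK}}\label{sec:GDK}

A subset of $\GD_K(U)$ is open in the \emph{sharp topology} if, with each of
its points $f$, it contains a ball $\{g\mid\norm{g-f}_m<\rho\}$ for some
$m\in\N$ and $\rho>0$ in $\Rtil$ \cite[Def.~38]{GK}. We set
\[
B_m:=\{f\in\GD(U)\mid v(\norm{f}_m)>m\},\qquad
d(f,g):=\sum_{m:\ f-g\notin B_m}2^{-m}
\]
for $m\in\N$ and $f,g\in\GD_K(U)$. Neither formula involves $K$. The sets $B_m$
decrease, so
\begin{equation}\label{eq:balls}
d(f,g)\le2^{-m}\ \text{ if }f-g\in B_m,\qquad
d(f,g)\ge2^{1-m}\ \text{ otherwise}.
\end{equation}

\begin{thm}\label{thm:frechet}
Let $U$ be sharply open and $\emptyset\ne K\fcmp U$. With the sharp topology,
$\GD_K(U)$ is a Fr\'echet $\Rtil$-module and a topological algebra. The map $d$
is a complete translation invariant metric that induces this topology.
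\end{thm}

\begin{proof}
By \eqref{eq:norm}, the sets $B_m\cap\GD_K(U)$ are $\Oo$-submodules. Their
intersection is $\{0\}$ because $\norm{f}_0=0$ implies $f=0$. Hence $d$ is a
translation invariant metric, and by \eqref{eq:balls} its balls about $0$ are
absolutely convex. It induces the sharp topology, since
\[
\norm{f}_m<\de^{m+1}\ \Longrightarrow\ f\in B_m\ \Longrightarrow\
\norm{f}_m<\de^m
\]
and every $\rho>0$ dominates a power of $\de$. The algebra operations are
continuous by \eqref{eq:norm}.

Let $(f_k)$ be a Cauchy sequence. Passing to a subsequence, we may assume that
$f_{k+1}-f_k\in B_k$ for all $k$. Let $(h_{k\eps})$ be a $K$-net for
$f_{k+1}-f_k$. We apply Lemma~\ref{lem:max} at points that maximize
$|\partial^\alpha h_{k\eps}|$ on the ball $\{|x|\le\eps^{-k}\}$. This gives
$\eps_k\in(0,2^{-k-1}]$ such that, for $\eps\le\eps_k$,
\[
|\partial^\alpha h_{k\eps}(x)|\le\eps^k\qquad(|\alpha|\le k,\ |x|\le\eps^{-k}).
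\]
Redefine $h_{k\eps}:=0$ for $\eps>\eps_k$. The estimate now holds for all
$\eps$, and $u_\eps:=\sum_kh_{k\eps}$ is a finite sum for each $\eps$. The
partial sums $s_{l\eps}:=\sum_{k<l}h_{k\eps}$ form a $K$-net for $f_l-f_0$, and
\begin{equation}\label{eq:tail}
|\partial^\alpha u_\eps(x)-\partial^\alpha s_{l\eps}(x)|\le2\eps^l
\qquad(|\alpha|\le l,\ |x|\le\eps^{-l}).
\end{equation}
Given $\alpha$ and a moderate net $(x_\eps)$, for every large $l$ this estimate
applies at $x=x_\eps$ for small $\eps$. Therefore
$(\partial^\alpha u_\eps(x_\eps))$ is moderate if $[x_\eps]\in U$ and
negligible if $[x_\eps]\in\ext(K)$. Moreover, for $x=[x_\eps]\in U$ the value
$[u_\eps(x_\eps)]=\lim_l(f_l-f_0)(x)$ depends only on $x$. So $(u_\eps)$ is a
$K$-net for some $h\in\GD_K(U)$. Since $(K_\eps)$ is sharply bounded,
\eqref{eq:tail} yields $\norm{f_0+h-f_l}_l\le2\,\de^l$ for large $l$. Thus
$f_l\to f_0+h$.
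\end{proof}

\begin{cor}\label{cor:sub}
If $H\subseteq K$, then $\GD_H(U)$ is a closed topological subspace of
$\GD_K(U)$.
\end{cor}

\begin{proof}
Both spaces carry the metric $d$, and the first one is complete.
\end{proof}

\section{The inductive limit topology of
\texorpdfstring{$\GD$}{GD}}\label{sec:GD}

In this section $U=\sint{U_\eps}$ is non-empty and strongly internal. As in
\cite{GK}, for $j\in\N$ we put
\[
K_{j\eps}:=\{x\in\R^n\mid\dist(x,U_\eps^c)\ge\eps^j,\ |x|\le\eps^{-j}\},
\qquad K_j:=[K_{j\eps}].
\]

\begin{lem}\label{lem:exhaustion}
The sets $K_j$ are functionally compact, they increase with $j$, and their
union is $U$. Every $K\fcmp U$ is contained in some $K_j$.
\end{lem}

\begin{proof}
The function $\delta_\eps(x):=\min\{1,\dist(x,U_\eps^c),1/|x|\}$ is continuous
on $\R^n$, with the conventions $1/0=\dist(x,\emptyset)=\infty$. The sets
$K_{j\eps}=\{\delta_\eps\ge\eps^j\}$ are compact, sharply bounded and
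increasing in $j$. By \eqref{eq:sint}, a moderate net $(x_\eps)$ represents a
point of $U$ if and only if $\delta_\eps(x_\eps)\ge\eps^j$ for some $j$ and
small $\eps$. This proves the first sentence.

Given $K=[K_\eps]$, let $x_\eps$ minimize $\delta_\eps$ on $K_\eps$. Then
$[x_\eps]\in K\subseteq U$, so $\delta_\eps(x_\eps)\ge\eps^j$ for some $j$ and
small $\eps$. This means that $K_\eps\subseteq K_{j\eps}$ for small $\eps$.
\end{proof}

Fix any $N$ with $K_N\ne\emptyset$, and write
\[
E_0:=\{0\},\qquad E_j:=\GD_{K_{N+j-1}}(U)\quad(j\ge1).
\]
By the lemma, $\GD(U)$ is the increasing union of the $E_j$. Hence it is an
$\Rtil$-module, the $B_m$ are $\Oo$-submodules of it, and $d$ is a translation
invariant metric on it. Each $E_j$ is $d$-complete by Thm.~\ref{thm:frechet}.
The \emph{sharp topology} $\sigma$ of $\GD(U)$ is defined as the inductive
limit topology of all the spaces $\GD_K(U)$, $\emptyset\ne K\fcmp U$. For a
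sequence $\mu\in\N^\N$ we set
\[
W_\mu:=\bigcap_{j\in\N}(E_j+B_{\mu_j})
=\{f\in\GD(U)\mid\forall j:\ d(f,E_j)\le2^{-\mu_j}\}.
\]
The two descriptions agree by \eqref{eq:balls}. The first shows that $W_\mu$ is
an $\Oo$-submodule, and the second that it is $d$-closed.

\begin{thm}\label{thm:limit}
Let $U$ be non-empty and strongly internal. Then:
\begin{enumerate}
\item\label{it:strict} $(\GD(U),\sigma)$ is the strict inductive limit of the
Fr\'echet $\Rtil$-modules $\GD_{K_j}(U)$, $j\ge N$.
\item\label{it:base} The sets $W_\mu$ form a base of neighborhoods of $0$ for
$\sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
\ref{it:strict}: By Lemma~\ref{lem:exhaustion} and Cor.~\ref{cor:sub}, every
$\GD_K(U)$ is a topological subspace of some $E_j$. So an $\Oo$-submodule meets
every $\GD_K(U)$ in a neighborhood of $0$ if and only if it does so for every
$E_j$. The limit is strict by Cor.~\ref{cor:sub}.

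\ref{it:base}: We have
\begin{equation}\label{eq:trace}
E_{k+1}\cap B_m\subseteq W_\mu\qquad\text{if }m\ge\mu_0,\dots,\mu_k,
\end{equation}
because $B_m\subseteq B_{\mu_j}$ for $j\le k$ and $E_{k+1}\subseteq E_j$ for
$j>k$. Hence $W_\mu$ is a $\sigma$-neighborhood of $0$.

Conversely, let the $\Oo$-submodule $V$ be a $\sigma$-neighborhood of $0$.
Choose an increasing sequence $\mu$ with $E_{k+1}\cap B_{\mu_k}\subseteq V$ for
all $k$. We show by induction on $k$ that $W_\mu\cap E_k\subseteq V$, the case
$k=0$ being trivial. Let $f\in W_\mu\cap E_{k+1}$, and write $f=g+h$ with
$g\in E_k$ and $h\in B_{\mu_k}$. Then $h\in E_{k+1}\cap B_{\mu_k}$, so $h$ lies
in $V$ and, by \eqref{eq:trace}, in $W_\mu$. Therefore
$g=f-h\in W_\mu\cap E_k\subseteq V$, and so $f\in V$.
\end{proof}

\begin{cor}\label{cor:sep}
The space $\GD(U)$ is separated, and every $\GD_K(U)$ is a closed topological
subspace of it.
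\end{cor}

\begin{proof}
Since $W_\mu\subseteq B_{\mu_0}$, the topology $\sigma$ is finer than that of
$d$. So $\sigma$ is separated, and the $d$-complete subspace $\GD_K(U)$ is
closed. The trace of $\sigma$ on $\GD_K(U)$ is finer than the topology of $d$,
and it is also coarser because the inclusion is continuous.
\end{proof}

\begin{cor}\label{cor:bounded}
A set $A\subseteq\GD(U)$ is bounded if and only if it is a bounded subset of
some $\GD_K(U)$. A sequence tends to $0$ in $\GD(U)$ if and only if it lies in
some $\GD_K(U)$ and tends to $0$ there.
\end{cor}

\begin{proof}
A null sequence is bounded: each $W_\mu$ is an $\Oo$-module that contains all
but finitely many terms and absorbs the others. In view of Cor.~\ref{cor:sep},
it therefore suffices to show that a bounded set $A$ lies in some $E_j$.
Otherwise, pick $f_j\in A\setminus E_j$ for each $j$. Then $\de^jf_j$ lies
outside the $d$-closed set $E_j$, so $d(\de^jf_j,E_j)>2^{-\mu_j}$ for some
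$\mu_j$. Thus $\de^jA\not\subseteq W_\mu$ for every $j$, and $A$ is not
bounded.
\end{proof}

\begin{cor}\label{cor:complete}
The space $(\GD(U),\sigma)$ is complete.
\end{cor}

\begin{proof}
Let $(f_\iota)$ be a $\sigma$-Cauchy net, indexed by any directed set. It is
$d$-Cauchy, so it has a limit $f$ in the metric completion of $(\GD(U),d)$.
Suppose that $f\notin\GD(U)$. Since each $E_j$ is complete, there is a sequence
$\mu$ with $d(f,E_j)>2^{-\mu_j}$ for all $j$. Choose $\kappa$ such that
$f_\iota-f_\kappa\in W_\mu$ for $\iota\ge\kappa$, and then $j$ such that
$f_\kappa\in E_j$. For $\iota\ge\kappa$ we get
\[
d(f_\iota,E_j)=d(f_\iota-f_\kappa,E_j)\le2^{-\mu_j}.
\]
In the limit $d(f,E_j)\le2^{-\mu_j}$, a contradiction. So $f\in\GD(U)$.

Now let $\mu$ be arbitrary. We have $f_\iota-f_\kappa\in W_\mu$ for all large
$\iota$ and $\kappa$. As $W_\mu$ is $d$-closed, $f-f_\kappa\in W_\mu$ for all
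large $\kappa$. Hence the net converges to $f$ for $\sigma$.
\end{proof}

\section{Concluding remarks}

The hypothesis that $U$ is strongly internal entered only through
Lemma~\ref{lem:exhaustion}. Thm.~\ref{thm:limit} and its corollaries therefore
hold for every non-empty sharply open set that has an increasing sequence of
functionally compact subsets such that each $K\fcmp U$ lies in one of them.

An example is the usual domain $\widetilde{\Omega}_c$ of Colombeau generalized
functions on a non-empty open set $\Omega\subseteq\R^n$. It is the union of the
sets $[L]$ with $L\subseteq\Omega$ compact, and it need not be strongly
internal \cite[Ex.~12]{GKV}. The proof of Lemma~\ref{lem:exhaustion} applies to
it with $U_\eps:=\Omega$ and with the threshold $\eps^j$ replaced by $2^{-j}$.
So $\GD(\widetilde{\Omega}_c)$ is a complete strict inductive limit of
Fr\'echet $\Rtil$-modules as well.

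\end{document}
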